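\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Meromorphic functions with real critical values\\ and Strebel graphs}
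\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an arbitrary compact Riemann surface of genus $g\geq 1$, we study meromorphic functions whose critical values are all real.
We prove that any given point is the only pole of such a function of degree $4g-1$, and that for almost every pointed surface no smaller degree is possible.
If the function must also be real at $m$ given points, the optimal degree is $4g+m-1$; if its leading coefficient is prescribed as well, it is $4g+m$.
Hence the least degree in which every surface of genus $g$ covers the sphere with branch values on a circle grows linearly in $g$.
In genus zero we find that any $m\geq2$ points of the plane lie on the connected zero set of a harmonic polynomial of degree $m-1$.
The functions are obtained from distance functions on Strebel graphs by quasiconformal deformations of bounded size.
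\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g$.
By Belyi's theorem \cite{Bel}, $C$ has a meromorphic function with at most three critical values exactly when it is defined over $\overline{\mathbb Q}$.
If we ask only that the critical values lie on a circle, the arithmetic restriction disappears and every $C$ has such a function.
The problem is then how large its degree must be.
This paper determines the optimal degree for functions with one given pole.
We build a function of the right degree on a surface at bounded Teichm\"uller distance from $C$, and then remove the error by a topological argument.

Section~\ref{ss:setting} formulates the problem, Section~\ref{ss:results} contains the results, and Section~\ref{ss:discussion} compares them with earlier work.

\subsection{Real critical values}\label{ss:setting}

\paragraph{Admissible functions.}
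Throughout, $g,m\geq0$ are integers with $2g+m\geq2$.
A \emph{marked surface of type $(g,m)$} is a tuple $X=(C,p,x_1,\dots,x_m)$, where $C$ has genus $g$ and the $m+1$ points are distinct.
No real structure on $C$ is assumed.
We call a non-constant meromorphic function $f$ on $C$ \emph{admissible} for $X$ if
\begin{enumerate}[(i)]
\item $p$ is the only pole of $f$;
\item all finite critical values of $f$ are real;
\item $f(x_1),\dots,f(x_m)$ are real.
\end{enumerate}
If $f$ has degree $d$, the graph $f^{-1}(\R\cup\{\infty\})$ passes through all the marked points and cuts $C$ into $2d$ conformal copies of a half-plane.

\paragraph{Belyi's reduction.}
Admissible functions always exist, by a variant of the first step of \cite{Bel}.
Take a function whose only pole is $p$, of order at most $g+1$.
Its non-real critical values and its non-real values at the $x_i$ lie in $k\leq 3g+m$ conjugate pairs.
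Compose it with the real polynomial of degree $2k$ vanishing at these pairs.
The derivative of this polynomial has a real root, so at most $k-1$ pairs remain.
Iterating gives an admissible function of degree at most
\begin{equation}\label{eq:belyi}
(g+1)\,2^{3g+m}\,(3g+m)!\,.
\end{equation}
We know of no better bound in the literature, and we have not seen the question of the optimal degree raised in print.

\paragraph{Counting parameters.}
An admissible function of degree $d$ is determined, up to finitely many choices, by at most $d+2g-1$ critical values and the $m$ values $f(x_i)$.
Modulo real affine maps these are $d+2g+m-3$ real parameters, while $X$ has $6g+2m-4$ real moduli.
So a general $X$ requires $d\geq 4g+m-1$.
Since the problem is a real one, this count does not by itself give solutions, even for general $X$.

\subsection{Main results}\label{ss:results}

We show that the parameter count is the only obstruction, on every surface.
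``Almost every'' refers to the Lebesgue measure class on Teichm\"uller space.

\paragraph{Functions with a given pole.}
\begin{mainthm}[Optimal degree]\label{thm:A}
If $d\geq 4g+m-1$, then every marked surface of type $(g,m)$ has an admissible function of degree $d$.
Almost every marked surface of type $(g,m)$ has no admissible function of smaller degree than $4g+m-1$.
(See Theorem~\ref{thm:exist} and Proposition~\ref{prop:sharp}.)
\end{mainthm}

\begin{mainthm}[Prescribed leading coefficient]\label{thm:B}
If $d\geq 4g+m$, then for every marked surface of type $(g,m)$ and every local coordinate $z$ centred at $p$, there is an admissible function
\[ f=z^{-d}+O(z^{-d+1}). \]
If $1\leq d<4g+m$, there is no such function for almost every choice of the marked surface and of the argument of $dz(p)$.
(See Theorem~\ref{thm:directed} and Proposition~\ref{prop:sharp}.)
\end{mainthm}

\paragraph{Covers branched over a circle.}
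Let $\delta(g)$ be the least integer such that every compact Riemann surface of genus $g$ has a non-constant map to $\PP^1$ of degree at most $\delta(g)$ whose critical values lie on a circle.
Here there is no condition on the poles.

\begin{maincor}[Linear growth]\label{cor:C}
We have $\delta(1)=3$, and $2g\leq\delta(g)\leq 4g-1$ for all $g\geq2$.
(See Corollary~\ref{cor:delta}.)
\end{maincor}

\paragraph{Harmonic polynomials.}
By linear algebra, any $m$ points of the plane lie on the zero set of a harmonic polynomial of degree at most $\lceil m/2\rceil$.
The case $g=0$ of Theorem~\ref{thm:A} shows that requiring a connected zero set roughly doubles the degree.

\begin{maincor}[Connected zero sets]\label{cor:D}
Any $m\geq2$ points of $\C$ lie on the zero set of a real harmonic polynomial of degree $m-1$ whose zero set is connected.
For almost every configuration, no smaller positive degree suffices.
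(See Corollary~\ref{cor:harmonic}.)
\end{maincor}

\subsection{Discussion}\label{ss:discussion}

\paragraph{Prescribed critical values.}
Functions with real critical values have mostly been studied with the values given and the source allowed to vary.
Davis proved that a real polynomial with real critical points is determined, up to a change of variable, by its sequence of extrema \cite{Dav}.
Arnold classified real trigonometric polynomials with real critical points \cite{Arn}, and Shapiro and Vainshtein counted real rational functions with given real critical values \cite{SV}.
Our Lemma~\ref{lem:homeo} is a periodic form of Davis's theorem.
The problem treated here goes the other way: the source is given and the values are unknown.
It also differs from the total reality problem \cite{EG,ESS}, which concerns real critical \emph{points} on a curve with a real structure.

\paragraph{Ribbon graphs and Hurwitz spaces.}
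Mulase and Penkava related Strebel graphs with rational edge lengths to Belyi maps \cite{MP}.
This reaches a countable dense set of surfaces, with unbounded degree.
We also start from Strebel graphs, but the edge lengths enter through the critical values, so that the degree stays fixed.
Labelling a graph by the distance from a base point and reading the labels around a face is a standard device in the enumeration of maps, see \cite{CMS}.
Bianchi compared the homotopy types of moduli spaces and of Hurwitz spaces of covers with prescribed poles \cite{Bia}; there the branch values range over all of $\C$.

\paragraph{Half-plane differentials.}
If $f$ is admissible, then $df^2$ is a quadratic differential whose flat surface is glued from Euclidean half-planes.
Gupta constructed half-plane differentials on any given surface \cite{Gup}, and Gupta and Wolf parametrized them \cite{GW}.
Theorem~\ref{thm:A} finds the least pole order for which such a differential can always be taken to be the square of an exact form.

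\paragraph{Several poles.}
We do not determine $\delta(g)$ for $g\geq2$.
The lower bound $2g$ comes from letting all poles move.
Our construction uses a graph with a single face and does not exploit this freedom.

\paragraph{Tool disclosure.}
The arguments and the text were produced by an AI model.
No proof relies on a computer calculation.

\section{Preliminaries}

We recall the facts on quasiconformal deformations and Strebel differentials that we use.
The upper half-plane is denoted by $\HH$, and $\overline{\HH}=\HH\cup\R$.

\subsection{Teichm\"uller space}\label{ss:teich}

Let $\T$ be the Teichm\"uller space of marked surfaces of type $(g,m)$; for background see \cite{Ahl,Hub}.
Its real dimension is $N=6g+2m-4$.
By Teichm\"uller's theorem, for each $X_0\in\T$ there is a homeomorphism $\T\cong\R^N$ under which the Teichm\"uller distance from $X_0$ becomes the Euclidean norm.

The universal curve over $\T$, with its marked points, is topologically trivial.
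As $\T$ is contractible, we can also fix a non-zero tangent vector $v_X$ at $p$ depending continuously on $X\in\T$.
When $X_n\to X$, we identify the underlying smooth surfaces, compatibly with the markings, so that the complex structures converge smoothly and agree near the marked points.

\paragraph{Quasiconformal deformations.}
A Beltrami differential $\mu$ on $X$ with $\|\mu\|_\infty\leq k<1$ defines a new complex structure, and hence a point $X^\mu\in\T$.
It satisfies
\begin{equation}\label{eq:dist}
\dist(X,X^\mu)\leq \tfrac12\log\tfrac{1+k}{1-k}.
\end{equation}
Suppose that $X_n\to X$, that $\|\mu_n\|_\infty\leq k$, and that $\mu_n\to\mu$ almost everywhere.
Then the normalized solutions of the Beltrami equations converge locally uniformly \cite{AB}, and $X_n^{\mu_n}\to X^\mu$.

If the $\mu_n$ vanish on a fixed neighborhood of $p$, the solutions are holomorphic there, so their derivatives converge too.
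In this case $v_{X_n}$ is also a tangent vector to $X_n^{\mu_n}$, and it converges to $v_X$ as a tangent vector to the fibres of the universal curve.

\subsection{Strebel differentials}

\begin{theorem}[{Strebel \cite[\S23]{Str}; see also \cite{Loo,Mon}}]\label{thm:strebel}
Each $X\in\T$ has a unique meromorphic quadratic differential $q_X$ with the following properties.
\begin{enumerate}[(i)]
\item It has a double pole at $p$, at most simple poles at the $x_i$, and no other poles.
\item There is a finite connected graph $\Gamma_X\subset C$ of horizontal arcs, containing the $x_i$ and the zeros of $q_X$, and a biholomorphism $z_X$ from $C\setminus\Gamma_X$ to the unit disc, such that $z_X(p)=0$ and $q_X=-dz_X^2/z_X^2$.
\end{enumerate}
Moreover, $q_X$ depends continuously on $X$.
\end{theorem}

A point of $\Gamma_X$ at which $q_X$ has order $n\geq-1$ has valence $n+2$.
In particular, every leaf of $\Gamma_X$ is one of the $x_i$.
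Since the complement of $\Gamma_X$ is a disc, the first Betti number of $\Gamma_X$ is $2g$.

We normalize $z_X$ by $dz_X(v_X)>0$.
The map $\zeta\mapsto z_X^{-1}(e^{i\zeta})$ extends to a continuous $2\pi$-periodic map
\[ s_X\colon\overline{\HH}\longrightarrow C\setminus\{p\},\qquad s_X^*q_X=d\zeta^2 . \]
Over one period, $s_X|_\R$ runs through each edge of $\Gamma_X$ twice, at unit speed for the metric $|q_X|^{1/2}$.
For $a,b\in\R$, let $\rho_X(a,b)$ be the distance in $\Gamma_X$ between $s_X(a)$ and $s_X(b)$.

\begin{lemma}\label{lem:cont}
The point $s_X(\zeta)$ depends continuously on $(X,\zeta)\in\T\times\overline{\HH}$, and $\rho_X(a,b)$ depends continuously on $(X,a,b)\in\T\times\R^2$.
\end{lemma}

See Appendix~\ref{app} for the proof.

\section{Contour functions of Strebel graphs}

\subsection{The number of maxima}

\begin{definition}
The \emph{contour function} of $(X,a)\in\T\times\R$ is
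\[ h_{X,a}\colon[0,2\pi]\to\R,\qquad h_{X,a}(u)=\rho_X(a,a+u). \]
We write $\nu(X,a)$ for its number of local maxima.
\end{definition}

The contour function is non-negative, piecewise linear with slopes $\pm1$, and zero at both ends.
The following count is the source of the number $4g+m$.

\begin{proposition}\label{prop:count}
We have $\nu(X,a)\leq 4g+m$.
If equality holds, then every $x_i$ is a leaf of $\Gamma_X$ different from $s_X(a)$, and every local maximum of $h_{X,a}$ occurs at a point of $\Gamma_X$ of valence at most $2$.
\end{proposition}

\begin{proof}
Let $o=s_X(a)$.
Subdivide $\Gamma_X$ at $o$ and at the local maxima of the distance from $o$.
The distance is then monotone on each edge, and we orient the edge in the increasing direction.
Let $i_y$ be the number of edges entering a vertex $y$.
Then $i_o=0$, and $i_y\geq1$ for $y\neq o$.
Hence
\begin{equation}\label{eq:euler}
\sum_{y\neq o}(i_y-1)=\#\{\text{edges}\}-\#\{\text{vertices}\}+1=2g .
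\end{equation}

The local maxima of $h_{X,a}$ correspond to the corners of the face at which both adjacent edges are incoming.
A vertex $y\neq o$ with an outgoing edge has at most $i_y-1$ such corners.
A \emph{sink}, meaning a vertex with no outgoing edge, has $i_y$ of them.
Therefore
\[ \nu(X,a)\leq 2g+\#\{\text{sinks}\}. \]
By \eqref{eq:euler}, at most $2g$ sinks have $i_y\geq2$.
A sink with $i_y=1$ is a leaf other than $o$, so there are at most $m$ of these.
This proves the bound.

In the case of equality, all the $x_i$ are leaves other than $o$, and there are $2g$ sinks with $i_y\geq2$.
By \eqref{eq:euler}, these sinks have $i_y=2$ and all other vertices have $i_y\leq1$.
So maxima occur only at sinks of valence $1$ or $2$.
\end{proof}

\paragraph{Adapted subdivisions.}
For $d\geq1$, consider the simplex
\[ \Delta_d=\{t=(t_0,\dots,t_{2d}) \mid 0=t_0\leq t_1\leq\dots\leq t_{2d}=2\pi\}. \]
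We say that $t\in\Delta_d$ is \emph{adapted} to $(X,a)$ if
\begin{equation}\label{eq:adapted}
h_{X,a}(u)-h_{X,a}(t_j)=(-1)^j(u-t_j)\qquad\text{for } u\in[t_j,t_{j+1}],\quad 0\leq j<2d .
\end{equation}
An adapted $t$ exists if and only if $\nu(X,a)\leq d$: list the turning points of $h_{X,a}$, and repeat $2\pi$ as often as needed.
It is unique when $\nu(X,a)=d$.

By Lemma~\ref{lem:cont}, condition \eqref{eq:adapted} is closed in $(X,a,t)$.
Since $\Delta_d$ is compact, the set $\{\nu\leq d\}$ is closed in $\T\times\R$.
For the same reason, the adapted $t$ is a continuous function on $\{\nu=d\}$.

\subsection{Walls}

As $a$ increases, the base point travels around the face of $\Gamma_X$.
We show that it cannot do so indefinitely without $\nu$ dropping below its maximum, even if $X$ moves within a compact set.
This accounts for the difference of one between Theorems~\ref{thm:A} and~\ref{thm:B}.

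\begin{proposition}\label{prop:walls}
Let $K\subset\T$ be compact.
There are $R>0$ and a continuous function $F\colon K\times[-R,R]\to\R$ such that
\[ F(X,-R)\leq0\leq F(X,R)\quad\text{for all } X\in K, \]
and $\nu\leq 4g+m-1$ on $F^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $U=\{\nu=4g+m\}$, an open subset of $\T\times\R$.
We construct a locally constant function $c^*\colon U\to\R$ such that $c^*(X,a)-a$ is bounded for $X\in K$.

\emph{Step 1: endpoints of vertical arcs.}
Using a trivialization of the universal curve, identify every $C\setminus\{p,x_1,\dots,x_m\}$ with one fixed hyperbolic surface $S$.
The map $(X,\zeta)\mapsto s_X(\zeta)$ from $\T\times\HH$ to $S$ lifts to a continuous map $(X,\zeta)\mapsto\sigma_X(\zeta)$ into the universal cover of $S$.
We identify this cover with $\HH$ in such a way that
\[ \sigma_X(\zeta+2\pi)=\sigma_X(\zeta)+2\pi . \]
Then $\infty$ is a cusp above $p$, and $\sigma_X(u+iy)$ tends to it as $y\to+\infty$.

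Let $\mathcal E\subset\T\times\R$ be the open set of pairs $(X,u)$ such that $s_X(u)$ is neither a zero of $q_X$ nor a marked point.
For fixed $X$, it omits only a discrete set of $u$.
If $(X,u)\in\mathcal E$, the vertical trajectory of $q_X$ through $s_X(u)$ is a simple arc from $p$ to $p$ that crosses $\Gamma_X$ once.

This arc is essential in $S$.
Otherwise it would cut off a disc containing no $x_i$.
The part of $\Gamma_X$ in that disc has no cycle, because $C\setminus\Gamma_X$ is connected.
So it would contain a leaf of $\Gamma_X$, which is impossible.

Consequently, the lift of the arc that contains $\sigma_X(u+i\R_{>0})$ joins $\infty$ to a cusp $c(X,u)\in\R$.
The arcs vary continuously with $(X,u)$, so $c$ is locally constant on $\mathcal E$.
For fixed $X$, the lifts belonging to different $u$ are disjoint.
Hence $c(X,u)$ is non-decreasing in $u$, and $c(X,u+2\pi)=c(X,u)+2\pi$.

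Given $X_1\in\T$, choose $u_1$ with $(X_1,u_1)\in\mathcal E$.
For $X$ near $X_1$ we have $c(X,u_1)=c(X_1,u_1)$.
Monotonicity and periodicity then give, for all $u$ with $(X,u)\in\mathcal E$,
\[ |c(X,u)-u|\leq|c(X_1,u_1)-u_1|+2\pi . \]
By compactness, $|c(X,u)-u|\leq M$ for some constant $M$ and all $(X,u)\in\mathcal E$ with $X\in K$.

\emph{Step 2: the first maximum.}
For $(X,a)\in U$, let $t\in\Delta_{4g+m}$ be the adapted subdivision, and put $u(X,a)=a+t_1$.
This is the position of the first maximum, and it is continuous on $U$.
Define $c^*(X,a)$ to be the limit of $c(X,w)$ as $w$ increases to $u(X,a)$.
Then $|c^*(X,a)-a|\leq M+2\pi$ for $X\in K$.

We check that $c^*$ is locally constant.
Fix $(X,a)\in U$ and write $u=u(X,a)$.
By Proposition~\ref{prop:count}, $s_X(u)$ is a regular point or a simple pole of $q_X$.
Choose $w\in(a,u)$ with $\{X\}\times[w,u)\subset\mathcal E$.

Let $(X',a')\in U$ be close to $(X,a)$, and write $u'=u(X',a')$.
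Then $a'<w<u'$, and by continuity $s_{X'}([w,u'])$ contains no zero of $q_{X'}$.
The set $s_{X'}([w,u'))$ contains no marked point either.
Indeed, by Proposition~\ref{prop:count} each $x_i$ gives a local maximum of $h_{X',a'}$, and none comes before $u'$.
Thus $\{X'\}\times[w,u')\subset\mathcal E$, and
\[ c^*(X',a')=c(X',w)=c(X,w)=c^*(X,a). \]

\emph{Step 3: the function $F$.}
Take $R>M+2\pi$, and let $W$ be the complement of $U$ in $K\times[-R,R]$.
Put $F=0$ on $W$.
Elsewhere put $F=\pm\min\{1,\dist(\,\cdot\,,W)\}$, with the plus sign exactly where $c^*\geq0$.
This function is continuous, vanishes exactly on $W$, and has the required signs at $a=\pm R$.
\end{proof}

\section{From contour functions to admissible functions}

Fix $d\geq1$.
To each $t\in\Delta_d$ we attach a deformation of the Strebel disc, of size bounded in terms of $d$ alone.
When $t$ is adapted, the deformed surface has an admissible function of degree $d$.

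\subsection{Trigonometric polynomials with real zeros}

For $\theta\in\Delta_d$, define
\[ T_\theta(\varphi)=-\gamma_\theta\prod_{j=0}^{2d-1}\sin\frac{\varphi-\theta_j}{2},
\qquad A_\theta(\varphi)=\int_0^\varphi|T_\theta| , \]
where $\gamma_\theta>0$ is chosen so that $A_\theta(2\pi)=2\pi$.
Then $T_\theta$ is a real trigonometric polynomial of degree $d$.
All its complex zeros are real, and its sign on $(\theta_j,\theta_{j+1})$ is $(-1)^j$.
The map $A_\theta$ is an increasing homeomorphism of $\R$ commuting with translation by $2\pi$.

\begin{lemma}\label{lem:homeo}
The map $\theta\mapsto\big(A_\theta(\theta_j)\big)_{0\leq j\leq 2d}$ is a homeomorphism of $\Delta_d$.
\end{lemma}

\begin{lemma}\label{lem:qs}
The maps $A_\theta$ are quasisymmetric, with a constant depending only on $d$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.
Given $t\in\Delta_d$, let $\theta$ be its preimage under the map of Lemma~\ref{lem:homeo}, and put
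\[ B_t=A_\theta^{-1},\qquad P_t(\varphi)=\int_0^\varphi T_\theta\quad(\varphi\in\C). \]
By construction, $P_t\circ B_t$ vanishes at $0$ and has slope $(-1)^j$ on $(t_j,t_{j+1})$.
Therefore
\begin{equation}\label{eq:PB}
P_t\circ B_t=h_{X,a}\ \text{ on }[0,2\pi]\qquad\text{if $t$ is adapted to }(X,a).
\end{equation}

\subsection{Deformations of bounded size}

The inverses $B_t$ are again uniformly quasisymmetric, and they depend continuously on $t$ in the uniform topology.
By the theorem of Beurling and Ahlfors \cite{BA}, the formula
\[ E_t(x+iy)=\frac1{2y}\int_{x-y}^{x+y}B_t(r)\,dr+\frac iy\int_0^y\big(B_t(x+r)-B_t(x-r)\big)\,dr \]
defines a $C^1$ quasiconformal diffeomorphism of $\HH$ with boundary values $B_t$.
Its dilatation is bounded in terms of $d$, and it commutes with translation by $2\pi$.

On the line $y=2\pi$ we have $E_t(\zeta)=\zeta+\kappa(t)$, where $\kappa(t)$ is the mean of the periodic function $B_t(x)-x$.
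We redefine $E_t(\zeta)$ to be $\zeta+\kappa(t)$ for all $y\geq2\pi$.
The Beltrami coefficient $\mu_t$ of the resulting map is $2\pi$-periodic, vanishes for $y>2\pi$, and satisfies $|\mu_t|\leq k$ with $k=k(d)<1$.
It is continuous in $(t,\zeta)$ for $0<y<2\pi$, since the partial derivatives of $E_t$ are given by values and integrals of $B_t$.

For $(X,a,t)\in\T\times\R\times\Delta_d$, let $\mu_{X,a,t}$ be the Beltrami differential on $X$ whose pull-back under $\zeta\mapsto s_X(a+\zeta)$ is $\mu_t$.
It is defined off $\Gamma_X$, hence almost everywhere.
For $\lambda\in[0,1]$, put
\[ \Phi_\lambda(X,a,t)=X^{\lambda\mu_{X,a,t}}\in\T . \]

\begin{proposition}\label{prop:Phi}
The point $\Phi_\lambda(X,a,t)$ is continuous in $(\lambda,X,a,t)$ and $2\pi$-periodic in $a$.
We have $\Phi_0(X,a,t)=X$, and there is a constant $D=D(d)$ with
\[ \dist\big(X,\Phi_\lambda(X,a,t)\big)\leq D\qquad\text{for all }(\lambda,X,a,t). \]
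\end{proposition}

\begin{proof}
The bound is \eqref{eq:dist}.
If $X_n\to X$, the holomorphic maps $s_{X_n}$ converge on $\HH$ by Lemma~\ref{lem:cont}, and so do their derivatives.
Hence along any convergent sequence of parameters, the differentials $\lambda\mu_{X,a,t}$ converge away from the null set $\Gamma_X\cup s_X(\R+2\pi i)$.
Continuity now follows from Section~\ref{ss:teich}.
The other two statements are clear from the definition.
\end{proof}

Since $\mu_{X,a,t}$ vanishes near $p$, the coordinate $z_X$ remains holomorphic near $p$ on the deformed surface.

\begin{proposition}\label{prop:function}
There is a continuous function $\alpha\colon\Delta_d\to\R$ with the following property.
If $t$ is adapted to $(X,a)$, then $\Phi_1(X,a,t)$ has an admissible function $f$ of degree $d$, whose leading term at $p$ is a positive multiple of
\[ \big(e^{-i(a+\alpha(t))}z_X\big)^{-d}. \]
\end{proposition}

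\begin{proof}
Let $t$ be adapted to $(X,a)$.
By \eqref{eq:PB} we have $P_t(2\pi)=0$, so $P_t$ is a trigonometric polynomial of degree $d$.
Define $f$ on $C\setminus\{p\}$ by
\[ f\big(s_X(a+\zeta)\big)=P_t\big(E_t(\zeta)\big),\qquad\zeta\in\overline{\HH}. \]
For real $\zeta$, equation \eqref{eq:PB} says that the right side is the distance in $\Gamma_X$ from $s_X(a)$ to $s_X(a+\zeta)$.
This depends only on the point $s_X(a+\zeta)$.
So $f$ is well defined and continuous, and it is real on $\Gamma_X$.

Off $\Gamma_X$, the function $f$ solves the Beltrami equation with coefficient $\mu_{X,a,t}$.
Its Dirichlet integral near $\Gamma_X$ is finite, because $E_t$ is quasiconformal and preserves the strip $0<y<2\pi$, on which $P_t'$ is bounded.
The open edges of $\Gamma_X$ are analytic arcs and $f$ is continuous across them.
Hence $f$ belongs to $W^{1,2}_{\mathrm{loc}}$ away from $p$ and the vertices, and there it is holomorphic for the deformed structure.
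The vertices are removable singularities, since $f$ is bounded near them.

Near $p$ we have $f=P_t(\zeta+\kappa(t))$ with $z_X=e^{i(a+\zeta)}$.
So $f$ has a pole of order $d$, with leading term $b(t)(e^{-ia}z_X)^{-d}$.
Here $b(t)$ is $e^{-id\kappa(t)}/(-id)$ times the coefficient of $e^{-id\varphi}$ in $T_\theta$.
This expression is continuous and non-zero on all of the simplex $\Delta_d$, so we can write $b=|b|e^{id\alpha}$ with $\alpha$ continuous.

Finally, $P_t'=T_\theta$ has no zeros in $\HH$, so $f$ is locally injective on $C\setminus(\Gamma_X\cup\{p\})$.
All its critical points other than $p$ therefore lie on $\Gamma_X$, as do the $x_i$.
Since $f$ is real on $\Gamma_X$, it is admissible.
\end{proof}

\section{Existence of admissible functions}

It remains to arrange that the deformed surface is a given $X_0$.
The argument has three steps.
\begin{enumerate}[(1)]
\item \emph{Approximate selection.}
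An adapted subdivision need not depend continuously on $(X,a)$.
We show that an almost adapted one can be chosen continuously (Lemma~\ref{lem:selection}).
\item \emph{Brouwer degree.}
The deformation moves points by at most $D$, so its restriction to a ball of larger radius covers the centre.
The parameter $a$ lets us solve one more real equation at the same time (Proposition~\ref{prop:degree}).
\item \emph{The extra equation.}
For Theorem~\ref{thm:A} it places $(X,a)$ on a wall.
For Theorem~\ref{thm:B} it fixes the leading coefficient.
\end{enumerate}

\subsection{Continuous choice of subdivisions}

Passing through approximate selections is a classical way to treat set-valued fixed point problems, see \cite{Cel}.
The sets of adapted subdivisions are not convex, so we replace convex combinations by maxima and minima.

\begin{lemma}\label{lem:selection}
Let $Q\subset\T\times\R$ be compact, and let $W\subset Q$ be a closed set on which $\nu\leq d$.
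For each $\epsilon>0$ there is a continuous map $t^\epsilon\colon Q\to\Delta_d$ such that, for every $\xi=(X,a)\in W$, the subdivision $t^\epsilon(\xi)$ satisfies \eqref{eq:adapted} with an error of at most $\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $W$ is non-empty.
Cover $W$ by finitely many open sets $O_i\subset Q$, each containing a point $\xi_i\in W$, such that $\|h_\xi-h_{\xi_i}\|_\infty\leq\epsilon/2$ for $\xi\in O_i$.
Let $t^i\in\Delta_d$ be adapted to $\xi_i$.
Choose continuous functions $\chi_i\colon Q\to[0,2\pi]$, supported in $O_i$, with $\max_i\chi_i=2\pi$ on $W$.
Define $t=t^\epsilon(\xi)$ by $t_{2d}=2\pi$ and
\[ t_j=\max_i\,\min\{t^i_j,\ \chi_i(\xi)\}\qquad(0\leq j<2d). \]
This is a continuous map to $\Delta_d$.
For $\xi\in W$, the displayed formula also holds when $j=2d$.

Let $\xi\in W$ and suppose that $t_j<t_{j+1}$.
Choose $i$ attaining the maximum that defines $t_{j+1}$.
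Then $t_{j+1}\leq t^i_{j+1}$, and
\[ \chi_i(\xi)\geq t_{j+1}>t_j\geq\min\{t^i_j,\chi_i(\xi)\}. \]
It follows that $\xi\in O_i$ and $t^i_j\leq t_j$.
Thus $[t_j,t_{j+1}]\subset[t^i_j,t^i_{j+1}]$.
On this interval $h_{\xi_i}$ has slope $(-1)^j$, and $h_\xi$ is within $\epsilon/2$ of it.
\end{proof}

\subsection{Proofs of existence}

Fix $d\geq1$ and $X_0\in\T$.
Let $K$ be the closed ball of radius $D+1$ about $X_0$, with $D$ as in Proposition~\ref{prop:Phi}.

\begin{proposition}\label{prop:degree}
Let $Q=K\times[-R,R]$, and let $F_\lambda\colon Q\times\Delta_d\to\R$, $\lambda\in[0,1]$, be a continuous family of functions.
Assume that
\begin{enumerate}[(i)]
\item $F_0(X,a,t)=a$;
\item $F_\lambda(X,-R,t)<0<F_\lambda(X,R,t)$ for $\lambda<1$;
\item $\nu(X,a)\leq d$ whenever $F_1(X,a,t)=0$.
\end{enumerate}
Then there are $(X,a)\in Q$ and $t\in\Delta_d$ adapted to $(X,a)$ such that
\[ \Phi_1(X,a,t)=X_0,\qquad F_1(X,a,t)=0 . \]
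\end{proposition}

\begin{proof}
Identify $\T$ with $\R^N$ as in Section~\ref{ss:teich}, so that $X_0=0$ and $K$ is a Euclidean ball.
Apply Lemma~\ref{lem:selection} to $W=Q\cap\{\nu\leq d\}$, and consider the homotopy
\[ G_\lambda\colon Q\to\R^{N+1},\qquad
G_\lambda(\xi)=\big(\Phi_\lambda(\xi,t^\epsilon(\xi)),\ F_\lambda(\xi,t^\epsilon(\xi))\big). \]
The map $G_0$ is the inclusion.
For $\lambda<1$, the map $G_\lambda$ has no zero on $\partial Q$.
Indeed, its first component is non-zero when $X\in\partial K$ by Proposition~\ref{prop:Phi}, and its second is non-zero when $a=\pm R$ by (ii).

So either $G_1$ vanishes somewhere on $\partial Q$, or it has Brouwer degree one at the origin.
In both cases it has a zero $\xi_\epsilon\in Q$, and $\xi_\epsilon\in W$ by (iii).
Let $\epsilon\to0$ along a sequence for which $(\xi_\epsilon,t^\epsilon(\xi_\epsilon))$ converges in $Q\times\Delta_d$.
The limit satisfies the two equations by continuity, and it satisfies \eqref{eq:adapted} exactly.
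\end{proof}

\begin{theorem}\label{thm:exist}
If $d\geq4g+m-1$, then $X_0$ has an admissible function of degree $d$.
\end{theorem}

\begin{proof}
Let $R$ and $F$ be given by Proposition~\ref{prop:walls}.
The functions
\[ F_\lambda(X,a,t)=(1-\lambda)a+\lambda F(X,a) \]
satisfy the hypotheses of Proposition~\ref{prop:degree}.
Hence $X_0=\Phi_1(X,a,t)$ with $t$ adapted to $(X,a)$, and Proposition~\ref{prop:function} applies.
\end{proof}

\begin{theorem}\label{thm:directed}
Let $d\geq4g+m$, and let $z$ be a local coordinate on $X_0$ centred at $p$.
Then $X_0$ has an admissible function $f=z^{-d}+O(z^{-d+1})$.
\end{theorem}

\begin{proof}
After multiplying all the vectors $v_X$ by one constant, we may assume that $dz(v_{X_0})>0$.
The vector $v_X$ is also tangent to $Y=\Phi_\lambda(X,a,t)$ at $p$.
There it is a positive multiple of $e^{i\beta}v_Y$, where $e^{i\beta}$ is continuous in $(\lambda,X,a,t)$ by Section~\ref{ss:teich}.
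Choose the continuous real branch $\beta=\beta_\lambda(X,a,t)$ with $\beta_0=0$.

By uniqueness of lifts, $\beta_\lambda$ is $2\pi$-periodic in $a$.
It is therefore bounded for $X\in K$.
Take $R>\sup|\beta|+\sup|\alpha|$, and put
\[ F_\lambda(X,a,t)=a+\beta_\lambda(X,a,t)+\lambda\alpha(t). \]
Hypotheses (i) and (ii) of Proposition~\ref{prop:degree} are clear, and (iii) holds by Proposition~\ref{prop:count}.
We obtain an adapted triple $(X,a,t)$ with $\Phi_1(X,a,t)=X_0$ and $a+\alpha(t)+\beta_1=0$.

The last equation says that $e^{i(a+\alpha(t))}v_X$ is a positive multiple of $v_{X_0}$.
Hence the coordinate $e^{-i(a+\alpha(t))}z_X$ agrees to first order with a positive multiple of $z$.
A positive multiple of the function in Proposition~\ref{prop:function} has the required expansion.
\end{proof}

\section{Optimality and consequences}

\subsection{Lower bounds}

Let $\widehat{\T}$ be the circle bundle over $\T$ of tangent rays at $p$.
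It has dimension $N+1$.

\begin{proposition}\label{prop:sharp}
Let $d\geq1$.
\begin{enumerate}[(i)]
\item If $d<4g+m-1$, the surfaces with an admissible function of degree $d$ form a null set in $\T$.
\item If $d<4g+m$, the points of $\widehat{\T}$ with an admissible function of degree $d$ whose leading term is positive along the given ray form a null set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be admissible of degree $d$.
Let $V\subset\R$ consist of its finite critical values and the values $f(x_i)$.
By the Riemann--Hurwitz formula, $r=|V|\leq d+2g+m-1$.
Up to increasing affine maps, the $r$-element subsets of $\R$ form a cell of dimension $\max\{r-2,0\}$.

Consider the following discrete data: the monodromy of $f$, the positions of the $x_i$ in their fibres, one of the $d$ rays at $p$ along which the leading term is positive, and the Teichm\"uller marking.
There are countably many possibilities.
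Fix one and let $V$ move in its cell.
A branched cover depends holomorphically on its branch values, so we obtain a real-analytic map from the cell to $\widehat{\T}$.

The sets in (i) and (ii) are thus countable unions of real-analytic images of cells of dimension at most $\max\{d+2g+m-3,0\}$.
Under the hypothesis of (i) this number is smaller than $N=6g+2m-4$.
Under the hypothesis of (ii) it is smaller than $N+1$.
\end{proof}

Together with Theorems~\ref{thm:exist} and~\ref{thm:directed}, this proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Covers branched over a circle and harmonic polynomials}

\begin{corollary}\label{cor:delta}
We have $\delta(1)=3$, and $2g\leq\delta(g)\leq4g-1$ for $g\geq2$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:exist} with $m=0$.
For the lower bounds, note that a map of degree $d$ has at most $2d+2g-2$ critical values.
If they lie on a circle, they depend on at most $2d+2g-5$ real parameters modulo M\"obius transformations.
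As in Proposition~\ref{prop:sharp}, such maps exist only on a null set of surfaces unless $2d+2g-5$ is at least the real dimension of the moduli space.
That dimension is $6g-6$ for $g\geq2$ and $2$ for $g=1$.
This gives $d\geq2g$ and $d\geq3$ respectively.
\end{proof}

\begin{corollary}\label{cor:harmonic}
For any distinct $x_1,\dots,x_m\in\C$ with $m\geq2$, there is a real harmonic polynomial of degree $m-1$ whose zero set is connected and contains all the $x_i$.
For almost every configuration there is none of smaller positive degree.
\end{corollary}

\begin{proof}
A real harmonic polynomial of degree $d\geq1$ has the form $\im P$, with $P$ a complex polynomial of degree $d$.
By Theorem~\ref{thm:A} for $(\PP^1,\infty,x_1,\dots,x_m)$, it suffices to show that $P^{-1}(\R)$ is connected if and only if the critical values of $P$ are real.

Suppose that the critical values lie in a compact interval $I\subset\R$.
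The disc $\PP^1\setminus I$ contains no branch value except $\infty$, where $P$ is totally ramified.
So its preimage is a disc, and $P^{-1}(I)$ is connected.
The set $P^{-1}(\R)$ is obtained from $P^{-1}(I)$ by attaching rays, so it is connected too.

Conversely, $P^{-1}(\R)$ has $2d$ ends, and it contains no cycle by the maximum principle.
If it is connected, its complement has $2d$ components.
Each of them maps properly onto a half-plane, and the degrees add up to $2d$.
So all the degrees are one, and every critical point lies on $P^{-1}(\R)$.
\end{proof}

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $X_n\to X$, and identify the surfaces as in Section~\ref{ss:teich}.
Write $q_n$, $s_n$, $z_n$ for the objects attached to $X_n$.
Outside small discs about $p$, the $x_i$ and the zeros of $q_X$, the metrics $|q_n|^{1/2}$ and $|q_X|^{1/2}$ are $(1+o(1))$-bi-Lipschitz equivalent.
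The discs other than the one about $p$ have uniformly small diameter, because the poles at the $x_i$ are at most simple.
Near $p$ each metric is a flat half-cylinder, which shortest paths between points outside it need not enter.
Hence the flat distance functions converge locally uniformly on $(C\setminus\{p\})^2$.

Near $p$, let $w_n$ be the coordinate with $q_n=-dw_n^2/w_n^2$ and $dw_n(v_{X_n})=1$.
These coordinates converge on a fixed neighborhood of $p$, and $z_n=r_nw_n$ with $r_n>0$.
For small fixed $\eta>0$, the flat distance from the circle $|w_n|=\eta$ to any zero of $q_n$ or any $x_i$ equals $-\log(r_n\eta)$.
So $r_n$ converges to the corresponding constant for $X$.
Therefore $s_n\to s_X$ on a half-plane $\im\zeta>y_0$.

Each $s_n$ is $1$-Lipschitz for the flat metric of $q_n$.
By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly on $\overline{\HH}$.
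The limit is holomorphic on $\HH$ and equals $s_X$ on an open set, so it is $s_X$.
This proves the first claim.

The retraction $s_X(\zeta)\mapsto s_X(\re\zeta)$ of $C\setminus\{p\}$ onto $\Gamma_X$ does not increase lengths.
So $\rho_X(a,b)$ is the flat distance between $s_X(a)$ and $s_X(b)$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:homeo}]
Call the map $\tau$.
It is continuous, and it preserves the pattern of equalities $\theta_j=\theta_{j+1}$.
So it sends each open face of $\Delta_d$ properly into itself.
We show that it is a local diffeomorphism of each open face.
It is then a covering of a convex set, hence a bijection of that face, and the lemma follows by compactness.

On a given face, let $0=\eta_0<\eta_1<\dots<\eta_r=2\pi$ be the distinct values of the $\theta_j$.
The coordinates on the face are $\eta_1,\dots,\eta_{r-1}$.
A tangent vector $(\dot\eta_l)$ changes $\log|T_\theta|$ by
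\[ L(\varphi)=c_0+\sum_{l=1}^{r-1}c_l\cot\frac{\varphi-\eta_l}2 , \]
where $c_0\in\R$, and $c_l$ is a non-zero real multiple of $\dot\eta_l$ for $l\geq1$.

Since $T_\theta$ vanishes at each $\eta_l$, the derivative of $\int_{\eta_l}^{\eta_{l+1}}|T_\theta|$ is $\int_{\eta_l}^{\eta_{l+1}}|T_\theta|\,L$.
If the tangent vector lies in the kernel of $d\tau$, these $r$ integrals vanish.
Then $L$ has a zero in each of the $r$ intervals $(\eta_l,\eta_{l+1})$.
But $L$ is a rational function of $e^{i\varphi}$ of degree at most $r-1$.
Hence $L=0$, and the tangent vector is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qs}]
Let $I$ and $I'$ be adjacent intervals of the same length $\ell$.
We must bound $\int_I|T_\theta|\big/\int_{I'}|T_\theta|$ in terms of $d$.
If $\ell\geq2\pi$, the ratio is at most $2$ by periodicity.
So assume that $\ell<2\pi$.

Write $\|x\|$ for the distance from $x$ to $2\pi\Z$, so that $\|x\|/\pi\leq|\sin(x/2)|\leq\|x\|/2$.
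The set
\[ J=\Big\{\varphi'\in I'\ \Big|\ \|\varphi'-\theta_j\|\geq\frac{\ell}{16d}\ \text{ for }0\leq j<2d\Big\} \]
has measure at least $3\ell/4$.
For $\varphi\in I$ and $\varphi'\in J$ we have
\[ \|\varphi-\theta_j\|\leq\|\varphi'-\theta_j\|+2\ell\leq(1+32d)\,\|\varphi'-\theta_j\| . \]
Hence $|T_\theta(\varphi)|\leq\Lambda\,|T_\theta(\varphi')|$, where $\Lambda=\big(\pi(1+32d)/2\big)^{2d}$.
Integrating over $I$ and $J$ bounds the ratio by $4\Lambda/3$.
\end{proof}

\end{document}
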